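\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\CB}{C^{(u)}_{\mathcal B}}
\newcommand{\CG}{C^{(u)}_{\mathcal G}}

\begin{document}

\title[A short proof of the LDP for Bernoulli last passage times]
{A short proof of the large deviation principle for last passage times in an asymmetric Bernoulli potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciech and Georgiou proved that last passage times in an asymmetric Bernoulli potential satisfy a large deviation principle with an explicit rate function. We give a short proof of their theorem. It rests on the fact that the maximum of the passage times minus an independent geometric random walk is binomial, which we derive directly from lack of memory. No Burke property and no subadditive limit theorem is used, and the curved and flat directions are treated together. The shape function and the limiting log-moment generating functions of the invariant model follow as consequences.
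\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model in brief}
Fix $p\in(0,1)$, put $q=1-p$, and let $\{\omega_{i,j}: i\ge1,\ j\ge0\}$ be i.i.d.\ Bernoulli$(p)$ weights. An up-right lattice path earns $\omega_{i,j}$ when it enters $(i,j)$ by a horizontal step, and earns nothing on vertical steps. Writing $j_i$ for the height at which the path enters column $i$, the last passage time from $(k,\ell)$ to $(m,n)$ is
\[
G_{(k,\ell),(m,n)}=\max_{\ell\le j_{k+1}\le\dots\le j_m\le n}\ \sum_{i=k+1}^m\omega_{i,j_i},
\qquad G_{m,n}=G_{(0,0),(m,n)}.
\]
Thus $G_{m,n}$ lies in $[0,m]$ and is nondecreasing in $n$, and $G_{(k,\ell),(m,n)}$ has the law of $G_{m-k,n-\ell}$.

Sepp\"al\"ainen \cite{Sep-shape} introduced the model in its first passage form and found its law of large numbers.

\begin{theorem}[Shape function \cite{Sep-shape}]\label{thm:shape}
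For $(s,t)\in\R_+^2$, almost surely,
\[
\lim_{N\to\infty}\frac{G_{\fl{Ns},\fl{Nt}}}{N}=g(s,t):=
\begin{cases}
p(s-t)+2\sqrt{pqst}, & t<qs/p,\\
s, & t\ge qs/p.
\end{cases}
\]
\end{theorem}

The region $t\ge qs/p$ is called the flat edge. A proof by sources and sinks is in \cite{BEGG}, and the fluctuations were identified in \cite{GTW,Joh}. We do not assume Theorem \ref{thm:shape}; it is recovered in Section \ref{sec:ldp}.

\subsection{Large deviations}
Ciech and Georgiou \cite{CG} proved that $N^{-1}G_{\fl{Ns},\fl{Nt}}$ satisfies a large deviation principle (LDP) at speed $N$. They showed that the rate function is finite exactly on $[g(s,t),s]$, and they found its Legendre dual, the limiting log-moment generating function (l.m.g.f.), in closed form. This is the result we reprove, as Theorems \ref{thm:lmgf} and \ref{thm:ldp} and Corollary \ref{cor:right}.

Their proof, the only one we know for this model, follows a method developed in \cite{Sep-LIS,Sep-TASEP,GS}. Superadditivity shows that a right tail rate function exists. A Burke property shows that a model with two boundaries is stationary. Coarse graining the point where paths leave the boundary then gives an equation for the rate function in terms of infimal convolutions, and a proposition of convex analysis inverts this equation.

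Shorter versions of the method exist for other models. Janjigian \cite{Jan} treats Brownian percolation by working with exponential moments, as we do. This removes the infimal convolutions, while the Burke property, superadditivity, coarse graining and the inversion remain. For exponential weights, Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} deduce an identity of Rains \cite{Rains} from the Burke property. It gives them the upper bound on the l.m.g.f.\ at finite size.

Our proof starts from the identity
\begin{equation}\label{eq:intro}
\max_{n\ge0}\{G_{m,n}-W_n\}\sim\mathrm{Binomial}(m,u),
\end{equation}
where $W$ is an independent random walk whose geometric steps are matched to $u$. We prove it by adding one column and comparing a first maximizer with a last maximizer. Taking exponential moments in \eqref{eq:intro} gives two inequalities. One is the upper bound on the l.m.g.f. The other gives the matching lower bound by exponential tilting, as in the usual proof of Cram\'er's theorem. The limit and its value are therefore obtained together, and the G\"artner--Ellis theorem yields the LDP. The stationary model, the a priori existence and regularity of the limits, the coarse graining of exit points and the inversion proposition all become unnecessary.

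Identity \eqref{eq:intro} is of a familiar kind. With the axes exchanged, it corresponds to the tandem queue identity that O'Connell \cite{OC} and Martin \cite{Mar} obtain from Burke's theorem and use, following \cite{Sep-shape}, to compute shape functions. Our contribution is its direct proof, which we have not seen elsewhere, and the short route from it to the LDP. For the left tail we use Kesten's block argument \cite{Kes}, as \cite{CG} does.

\subsection{Structure of the paper}
Section \ref{sec:binomial} proves \eqref{eq:intro}. Section \ref{sec:lmgf} computes the l.m.g.f.\ \cite[Proposition 4.1, Theorem 4.2]{CG}, with one quadratic equation left to Appendix \ref{app}. Section \ref{sec:ldp} proves the LDP and the properties of the rate functions \cite[Theorems 3.1 and 3.4, Corollary 3.6]{CG}, which completes the main result. Section \ref{sec:inv} deduces the formulas for the invariant model \cite[Theorems 5.1 and 5.2]{CG}.

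\subsection{Notation and standard facts}
Whenever $N\to\infty$, the pair $(m,n)=(m_N,n_N)$ denotes an arbitrary sequence in $\Z_+^2$ with $(m,n)/N\to(s,t)$, for example $(\fl{Ns},\fl{Nt})$. We write $\phi^*(y)=\sup_{v\in\R}\{vy-\phi(v)\}$. We use three textbook results.

\emph{Bounded differences} \cite[Theorem 6.2 and its proof]{BLM}. Let $\Phi$ be a function of $m$ independent random vectors that changes by at most $1$ when one vector is changed. Then, for $\xi,y>0$,
\begin{equation}\label{eq:bd}
0\le\log\E e^{\xi\Phi}-\xi\E\Phi\le \frac{m\xi^2}{8},
\qquad \P\{\pm(\Phi-\E\Phi)\ge y\}\le e^{-2y^2/m}.
\end{equation}

\emph{G\"artner--Ellis} \cite[Theorem 2.3.6]{DZ}. Suppose $N^{-1}\log\E e^{\xi\zeta_N}\to\Lambda(\xi)$ for all $\xi\in\R$, with $\Lambda$ finite and differentiable on $\R$. Then $\zeta_N/N$ satisfies the LDP at speed $N$ with good rate function $\Lambda^*$.

\emph{Convexity} \cite[Theorems 10.2 and 12.2]{Roc}. A proper lower semicontinuous convex function $\phi$ satisfies $\phi^{**}=\phi$. It is continuous relative to any polyhedral convex set on which it is finite.

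\section{The binomial identity}\label{sec:binomial}

To each $u\in(p,1]$ we attach $x\in[0,1)$ by
\[
x=\frac{p(1-u)}{qu},\qquad\text{equivalently}\qquad u=\frac{p}{p+qx}.
\]
Let $X_1,X_2,\dots$ be i.i.d.\ $\Z_+$-valued variables, independent of $\omega$, with $\P\{X_i\ge k\}=x^k$. Put $W_0=0$ and $W_n=X_1+\dots+X_n$.

\begin{proposition}\label{prop:bin}
For $u\in(p,1)$ and $m\ge0$, the variable $Y_m=\max_{n\ge0}\{G_{m,n}-W_n\}$ is $\mathrm{Binomial}(m,u)$.
\end{proposition}

\begin{proof}
We have $Y_0=0$. To pass from $m$ to $m+1$, condition on the first $m$ columns, so that $h_j=G_{m,j}$ is a fixed bounded nondecreasing sequence. Put $Z_j=h_j-W_j$ and $\omega_j=\omega_{m+1,j}$, and note that $Z_j\to-\infty$ almost surely. Since $G_{m+1,n}=\max_{j\le n}\{h_j+\omega_j\}$ and $W$ is nondecreasing,
\[
Y_m=\max_{j\ge0}Z_j,\qquad Y_{m+1}=\max_{j\ge0}\{Z_j+\omega_j\}\in\{Y_m,Y_m+1\}.
\]
Fix an integer $r$, and for $k\ge0$ define
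\begin{gather*}
E_k=\{Z_k=r,\text{ and }Z_j+\omega_j\le r\text{ for all }j<k\},\\
R_k=\{Z_j\le Z_k\text{ for all }j>k\},\qquad R_k'=\{Z_j<Z_k\text{ for all }j>k\}.
\end{gather*}
Then we have the disjoint decompositions
\begin{align}
\{Y_m=r,\ Y_{m+1}=r+1\}&=\bigsqcup_{k\ge0}E_k\cap\{\omega_k=1\}\cap R_k,\label{eq:up}\\
\{Y_m=r,\ Y_{m+1}=r\}&=\bigsqcup_{k\ge0}E_k\cap\{\omega_k=0\}\cap R_k'.\label{eq:stay}
\end{align}
In \eqref{eq:up}, $k$ is the \emph{first} index with $Z_k+\omega_k=r+1$. In \eqref{eq:stay}, $k$ is the \emph{last} index with $Z_k=r$; the later weights are unconstrained because $Z_j\le r-1$ there.

In each term the three events are independent, since $E_k$ depends only on $X_1,\dots,X_k$ and $\omega_0,\dots,\omega_{k-1}$, while
\begin{align*}
R_k&=\{X_{k+1}+\dots+X_j\ge h_j-h_k\text{ for all }j>k\},\\
R_k'&=\{X_{k+1}+\dots+X_j-1\ge h_j-h_k\text{ for all }j>k\}.
\end{align*}
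As $h_{k+1}\ge h_k$, the event $R'_k$ forces $X_{k+1}\ge1$. This has probability $x$, and given that it occurs, $X_{k+1}-1$ has the law of $X_{k+1}$. Hence $\P(R_k')=x\P(R_k)$.

The events \eqref{eq:up} and \eqref{eq:stay} thus have probabilities $p\sigma$ and $qx\sigma$, with the same $\sigma=\sum_k\P(E_k)\P(R_k)$. They partition $\{Y_m=r\}$, so
\[
\P\{Y_m=r,\ Y_{m+1}=r+1\}=\frac{p}{p+qx}\,\P\{Y_m=r\}=u\,\P\{Y_m=r\}.
\]
This persists after averaging over the first $m$ columns. Therefore $Y_{m+1}-Y_m$ is Bernoulli$(u)$ and independent of $Y_m$.
\end{proof}

\section{I.i.d.\ model: Log-moment generating function}\label{sec:lmgf}

The log-moment generating functions of a Bernoulli$(u)$ variable and of $X_1$, both indexed here by $u$, are
\[
\CB(\xi)=\log(1-u+ue^\xi),\qquad \CG(\xi)=\log\frac{1-x}{1-xe^{\xi}}\quad(xe^\xi<1).
\]
For $\xi>0$ put
\[
\alpha=q+pe^{\xi},\qquad\beta=q+pe^{-\xi},\qquad\gamma=\alpha\beta-1=pq(e^\xi+e^{-\xi}-2)>0,
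\]
and for $0<z\le1$ put
\[
A(z)=\frac{\alpha-z}{1-\beta z},\qquad f(z)=s\log A(z)-t\log z.
\]

\begin{theorem}\label{thm:lmgf}
Let $(s,t)\in\R_+^2$ and $\xi>0$. The limit $\Lambda_{s,t}(\xi)=\lim_{N\to\infty}N^{-1}\log\E e^{\xi G_{m,n}}$ exists, and
\begin{equation}\label{eq:var}
\Lambda_{s,t}(\xi)=\inf_{0<z\le1}f(z)=\inf_{p<u\le1}\big\{s\CB(\xi)-t\CG(-\xi)\big\}.
\end{equation}
With $\Delta=\gamma^2(s+t)^2+4\gamma st$ and $D=\gamma(s+t)+\sqrt\Delta$,
\begin{equation}\label{eq:closed}
\Lambda_{s,t}(\xi)=
\begin{cases}
s\log\dfrac{2s+D}{2s\beta}+t\log\dfrac{2t+D}{2t\alpha}, & t<qs/p,\\[2mm]
s\xi, & t\ge qs/p,
\end{cases}
\end{equation}
where the second summand is read as $0$ if $t=0$.
\end{theorem}

We first record some elementary properties of $A$ and $f$. On $[0,1]$ the function $A$ increases from $\alpha$ to $e^\xi$, and
\[
\tau(z):=\frac{zA'(z)}{A(z)}=\frac{\gamma z}{(\alpha-z)(1-\beta z)}
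\]
increases strictly from $0$ to $q/p$. For $s,t>0$ define $z_*\in(0,1]$ by
\[
\tau(z_*)=\frac ts\wedge\frac qp .
\]
Since $zf'(z)=s\tau(z)-t$, the function $f$ decreases on $(0,z_*]$ and increases on $[z_*,1]$. Finally, direct substitution shows that
\begin{equation}\label{eq:zu}
z_u:=e^{\CG(-\xi)}=\frac{1-x}{1-xe^{-\xi}}
\quad\text{satisfies}\quad
A(z_u)=\frac{pe^\xi+qx}{p+qx}=e^{\CB(\xi)}.
\end{equation}
The map $u\mapsto z_u$ is an increasing bijection from $(p,1]$ to $(0,1]$, so the two infima in \eqref{eq:var} agree.

\begin{lemma}\label{lem:two}
Let $M_{m,k}=\E e^{\xi G_{m,k}}$. For all $m\ge0$ and $0<z\le1$,
\begin{equation}\label{eq:two}
\sup_{k\ge0}M_{m,k}z^k\ \le\ A(z)^m\ \le\ \sum_{k\ge0}M_{m,k}z^k.
\end{equation}
\end{lemma}

\begin{proof}
For $z=1$ this follows from $1\le M_{m,k}\le e^{\xi m}$. Otherwise write $z=z_u$ with $u\in(p,1)$. By independence, $M_{m,k}z^k=\E e^{\xi(G_{m,k}-W_k)}$. By Proposition \ref{prop:bin} and \eqref{eq:zu}, $A(z)^m=\E\max_ke^{\xi(G_{m,k}-W_k)}$. A maximum of positive terms lies between any one term and the sum.
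\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lmgf}]
The first inequality in \eqref{eq:two} gives $\varlimsup N^{-1}\log M_{m,n}\le\inf f$. If $st=0$, then $\inf f=s\log\alpha$, and the matching lower bound is $M_{m,n}\ge M_{m,0}=\alpha^m$.

Let $s,t>0$. Fix $z\in(0,z_*)$, write $\tau=\tau(z)$, and take $\e>0$ with $\tau+\e<t/s$. We show that the terms in \eqref{eq:two} with $k$ far from $\tau m$ are negligible. Since $\log A(ze^\theta)=\log A(z)+\tau\theta+o(\theta)$, there is $\delta>0$ with $ze^\delta<1$ and
\[
A(ze^{\pm\delta})\le A(z)\,e^{\pm\delta\tau+\delta\e/2}.
\]
Apply the first inequality in \eqref{eq:two} at $ze^{\pm\delta}$, choosing the sign of $k-\tau m$. This gives
\[
M_{m,k}z^k\le A(z)^m\,e^{\delta\e m/2-\delta|k-\tau m|}.
\]
The terms with $|k-\tau m|>\e m$ therefore sum to at most $2A(z)^me^{-\delta\e m/2}/(1-e^{-\delta})$, which is below $\frac12A(z)^m$ for large $N$. For large $N$ the remaining indices satisfy $(\tau-\e)m\le k\le n$, so $M_{m,k}\le M_{m,n}$ for each of them. The second inequality in \eqref{eq:two} now yields
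\[
\frac12A(z)^m\le M_{m,n}\,\frac{z^{(\tau-\e)m}}{1-z}.
\]
Take logarithms, divide by $N$, and let $N\to\infty$, $\e\downarrow0$ and $z\uparrow z_*$ in that order:
\[
\varliminf_{N\to\infty}N^{-1}\log M_{m,n}\ge s\log A(z_*)-s\tau(z_*)\log z_*=f(z_*).
\]
The equality holds because either $s\tau(z_*)=t$ or $z_*=1$. This proves \eqref{eq:var}. The value \eqref{eq:closed} of the infimum is computed in Appendix \ref{app}.
\end{proof}

\section{I.i.d.\ model: Full LDP and right tail rate function}\label{sec:ldp}

Write $g=g(s,t)$, and extend $\Lambda_{s,t}$ to $\R$ by setting $\Lambda_{s,t}(\xi)=g\xi$ for $\xi\le0$.

\begin{theorem}\label{thm:ldp}
Let $s,t>0$ and $I_{s,t}=\Lambda_{s,t}^*$.
\begin{enumerate}[(a)]
\item For every $\xi\in\R$, $\ \lim_{N\to\infty}N^{-1}\log\E e^{\xi G_{m,n}}=\Lambda_{s,t}(\xi)=I_{s,t}^*(\xi)$.
\item For every closed $F\subseteq\R$ and open $O\subseteq\R$,
\begin{align*}
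\varlimsup_{N\to\infty}N^{-1}\log\P\{N^{-1}G_{m,n}\in F\}&\le-\inf_FI_{s,t},\\
\varliminf_{N\to\infty}N^{-1}\log\P\{N^{-1}G_{m,n}\in O\}&\ge-\inf_OI_{s,t}.
\end{align*}
\item Outside $[g,s]$ the function $I_{s,t}$ is infinite. On $[g,s]$ it is finite, convex, continuous and strictly increasing, and it vanishes only at $g$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:right}
For $(s,t)\in\R_+^2$ and $r\in\R$ let $J_{s,t}(r)=\sup_{\xi\ge0}\{r\xi-\Lambda_{s,t}(\xi)\}$. Then
\[
-\lim_{N\to\infty}N^{-1}\log\P\{G_{\fl{Ns},\fl{Nt}}\ge Nr\}=J_{s,t}(r)\qquad\text{for }r<s.
\]
As a function of $(s,t,r)$, $J$ is finite, convex and continuous on $\{r\le s\}$ and infinite elsewhere. It is positive exactly when $r>g$, and it equals $I_{s,t}(r\vee g)$ when $s,t>0$. Its dual $J^*_{s,t}(\xi)$ equals $\Lambda_{s,t}(\xi)$ for $\xi\ge0$ and $\infty$ for $\xi<0$.
\end{corollary}

The main task left is to treat negative $\xi$. For this we need the mean of $G_{m,n}$ and a left tail bound.

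\begin{proof}[Proof of Theorem \ref{thm:shape}]
As $\xi\downarrow0$, up to errors $O(\xi^2)$ we have $\log\alpha=p\xi$, $\log\beta=-p\xi$ and $D=2\sqrt{pqst}\,\xi$. So \eqref{eq:closed} gives
\begin{equation}\label{eq:slope}
\Lambda_{s,t}(\xi)=g\xi+O(\xi^2).
\end{equation}
A path takes one weight from each column, so \eqref{eq:bd} applies to $G_{m,n}$ as a function of the $m$ columns. Divide the first estimate in \eqref{eq:bd} by $N\xi$, and let $N\to\infty$ and then $\xi\downarrow0$. We obtain
\begin{equation}\label{eq:mean}
N^{-1}\E G_{m,n}\to g.
\end{equation}
The second estimate in \eqref{eq:bd} and the Borel--Cantelli lemma give almost sure convergence.
\end{proof}

\begin{lemma}\label{lem:left}
If $s,t>0$ and $r<g$, there is $c>0$ such that $\P\{G_{m,n}\le Nr\}\le e^{-cN^2}$ for all large $N$.
\end{lemma}

\begin{proof}
By \eqref{eq:mean} we can fix $\e\in(0,\frac12)$ and an integer $L$ such that $k=\fl{Ls}$ and $\ell=\fl{Lt}$ are positive and $(1-2\e)\E G_{k,\ell-1}>Lr$. The variables
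\[
T_{a,b}=G_{(ak,\,b\ell),\,(ak+k,\,b\ell+\ell-1)},\qquad a,b\ge0,
\]
use disjoint sets of weights, so they are independent copies of $G_{k,\ell-1}$. Let $B=\fl{(1-2\e)N/L}$ and $K=\fl{\e N/L}$. For large $N$ we have $Bk\le m$ and $(B+K)\ell\le n$, and concatenating paths gives
\[
G_{m,n}\ge\sum_{a=0}^{B-1}T_{a,a+d}\qquad\text{for each }d=0,\dots,K-1.
\]
Each sum involves $Bk\le Ns$ columns, and its mean exceeds $Nr$ by at least a fixed positive multiple of $N$. By \eqref{eq:bd}, it is at most $Nr$ with probability at most $e^{-c'N}$, for some $c'>0$. The $K$ sums are independent, so $\P\{G_{m,n}\le Nr\}\le e^{-c'NK}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
(a) For $\xi>0$ the limit is given by Theorem \ref{thm:lmgf}. For $\xi\le0$ and $r<g$,
\[
e^{\xi\E G_{m,n}}\le\E e^{\xi G_{m,n}}\le e^{\xi Nr}+\P\{G_{m,n}\le Nr\}.
\]
By \eqref{eq:mean} and Lemma \ref{lem:left}, letting $r\uparrow g$, the limit is $g\xi$. As a finite limit of convex functions, $\Lambda_{s,t}$ is convex and continuous, so it equals $I_{s,t}^*$.

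(b) The function $\Lambda_{s,t}$ is linear on $(-\infty,0]$, smooth on $(0,\infty)$ by \eqref{eq:closed}, and differentiable at $0$ by \eqref{eq:slope}. The G\"artner--Ellis theorem applies.

(c) Since $A\ge\alpha\ge pe^\xi$ and $f(1)=s\xi$, formula \eqref{eq:var} gives
\begin{equation}\label{eq:crude}
s\xi+s\log p\le\Lambda_{s,t}(\xi)\le s\xi\qquad(\xi\ge0).
\end{equation}
Together with $\Lambda_{s,t}(\xi)=g\xi$ for $\xi\le0$, this shows that $I_{s,t}$ is finite exactly on $[g,s]$. It is convex and lower semicontinuous, hence continuous on that interval. It vanishes at $r$ exactly when $r\xi\le\Lambda_{s,t}(\xi)$ for all $\xi$, that is, when $r=\Lambda_{s,t}'(0)=g$. A nonnegative convex function on $[g,s]$ whose only zero is $g$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:right}]
By \eqref{eq:var}, $J$ is a supremum of linear functions of $(s,t,r)$, so it is convex and lower semicontinuous. By \eqref{eq:crude}, which holds for all $s,t\ge0$, it is finite exactly on the polyhedral cone $\{r\le s\}$, and so it is continuous there. The formula for $J_{s,t}^*$ is the identity $\phi^{**}=\phi$, for $\phi$ equal to $\Lambda_{s,t}$ on $[0,\infty)$ and to $\infty$ elsewhere.

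Let $s,t>0$. Since $\Lambda_{s,t}(\xi)\ge g\xi$, with equality for $\xi\le0$, we have $J_{s,t}(r)=I_{s,t}(r\vee g)$. By Theorem \ref{thm:ldp}(c), this is positive exactly when $r>g$, and for $r<s$ it is the infimum of $I_{s,t}$ over both $[r,\infty)$ and $(r,\infty)$. Theorem \ref{thm:ldp}(b) then gives the limit. If $st=0$, then $G_{\fl{Ns},\fl{Nt}}$ is $\mathrm{Binomial}(\fl{Ns},p)$, $g=ps$, and $\Lambda_{s,t}(\xi)=s\log\alpha$ for $\xi>0$. The remaining claims are then Cram\'er's theorem for Bernoulli sums.
\end{proof}

\section{Invariant model: Limiting log-moment generating functions}\label{sec:inv}

Fix $u\in(p,1]$, with $x$ and $W$ as in Section \ref{sec:binomial}. Let $S$ be a random walk from $0$ with Bernoulli$(u)$ steps, independent of $(\omega,W)$. For $m,n\ge1$, the passage time of the invariant model of \cite{CG} is $G^{(u)}_{m,n}=G^{\rm hor}_{m,n}\vee G^{\rm ver}_{m,n}$, where
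\[
G^{\rm hor}_{m,n}=\max_{1\le k\le m}\{S_k+G_{(k,1),(m,n)}\},\qquad
G^{\rm ver}_{m,n}=\max_{1\le\ell\le n}\{W_\ell+\omega_{1,\ell}+G_{(1,\ell),(m,n)}\}.
\]
On the axes the passage time is one of the i.i.d.\ sums $S_m$ and $W_n$, so we take $s,t>0$.

Fix $\xi>0$. When $xe^\xi<1$, put $\tilde z_u=e^{-\CG(\xi)}$. This is $z_u$ with $x$ replaced by $xe^\xi$. Hence $0<\tilde z_u\le z_u$, and \eqref{eq:zu} gives
\[
f(z_u)=s\CB(\xi)-t\CG(-\xi),\qquad f(\tilde z_u)=t\CG(\xi)-s\CB(-\xi).
\]

\begin{theorem}\label{thm:inv}
Let $s,t,\xi>0$. For $G=G^{\rm hor}_{m,n}$, $G^{\rm ver}_{m,n}$ and $G^{(u)}_{m,n}$, the limit of $N^{-1}\log\E e^{\xi G}$ exists; call it $\Lambda^{\rm hor}$, $\Lambda^{\rm ver}$ and $\Lambda^{(u)}$ respectively. We have $\Lambda^{\rm hor}=f(z_u\vee z_*)$. If $xe^\xi<1$, then
\[
\Lambda^{\rm ver}=f(\tilde z_u\wedge z_*),\qquad\Lambda^{(u)}=f(z_u)\vee f(\tilde z_u).
\]
If $xe^\xi\ge1$, then $\Lambda^{\rm ver}=\Lambda^{(u)}=\infty$.
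\end{theorem}

\begin{proof}
The expectation $\E e^{\xi G^{\rm hor}_{m,n}}$ lies between the largest and the sum of the $m$ numbers
\[
H_k=A(z_u)^kM_{m-k,n-1},
\]
so it has the exponential growth rate of the largest. For $w=z_u\vee z_*$, Lemma \ref{lem:two} and the monotonicity of $A$ give $H_k\le A(w)^mw^{-n}$, so this rate is at most $f(w)$. If $z_u\le z_*$, then $H_1$ attains it by Theorem \ref{thm:lmgf}. If $z_u>z_*$, then $s'=t/\tau(z_u)<s$, and $z_u$ is the minimizer for the direction $(s',t)$. By Theorem \ref{thm:lmgf}, $H_{m-\fl{Ns'}}$ has rate
\[
(s-s')\log A(z_u)+\Lambda_{s',t}(\xi)=f(z_u).
\]

If $xe^\xi\ge1$, then $\E e^{\xi W_1}=\infty$, which gives the last claim. Otherwise the numbers relevant to $G^{\rm ver}_{m,n}$ are
\[
V_\ell=\tilde z_u^{-\ell}\,\alpha\,M_{m-1,n-\ell},\qquad 1\le\ell\le n.
\]
For $w=\tilde z_u\wedge z_*$, Lemma \ref{lem:two} and $\alpha\le A(w)$ give $V_\ell\le A(w)^mw^{-n}$. If $\tilde z_u\ge z_*$, then $V_1$ attains the rate $f(w)$. If $\tilde z_u<z_*$, then $t'=s\tau(\tilde z_u)<t$, and $V_{n-\fl{Nt'}}$ has rate
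\[
-(t-t')\log\tilde z_u+\Lambda_{s,t'}(\xi)=f(\tilde z_u).
\]

Finally, $\Lambda^{(u)}=\Lambda^{\rm hor}\vee\Lambda^{\rm ver}$. This equals $f(z_u)\vee f(\tilde z_u)$, because $\tilde z_u\le z_u$ and $f$ decreases up to $z_*$ and increases after it.
\end{proof}

\begin{remark}
For $u<1$, the conditions $z_u>z_*$ and $\tilde z_u<z_*$ read $t<s\tau(z_u)$ and $t>s\tau(\tilde z_u)$. By the chain rule, $\tau(z_u)$ and $\tau(\tilde z_u)$ are the slopes $k^{(u)}(\xi)$ and $k^{(u)}(-\xi)$ of \cite[Theorem 5.1]{CG}. The equation $f(z_u)=f(\tilde z_u)$ is the line $t=\ell^{(u)}(\xi)s$ of \cite[Theorem 5.2]{CG}.
\end{remark}

\appendix
\section{The minimum in Theorem \ref{thm:lmgf}}\label{app}

If $t\ge qs/p$, then $f$ is nonincreasing and $\inf f=f(1)=s\xi$. If $t=0<s$, then $D=2\gamma s$ and \eqref{eq:closed} reduces to $s\log\alpha=\inf f$. In the remaining case $0<t<qs/p$, the point $z_*<1$ solves $s\tau(z)=t$, that is,
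\[
t\beta z^2-\big(2t+\gamma(s+t)\big)z+t\alpha=0.
\]
The discriminant is $\Delta$. The product of the roots is $\alpha/\beta>1$, so $z_*$ is the smaller root, and the larger is $(2t+D)/(2t\beta)$. Hence
\[
\frac1{z_*}=\frac{2t+D}{2t\alpha},\qquad
1-\beta z_*=\frac{\sqrt\Delta-\gamma(s+t)}{2t}=\frac{2\gamma s}{D}.
\]
Since $\beta A(z)=1+\gamma/(1-\beta z)$, we get $A(z_*)=(2s+D)/(2s\beta)$, and \eqref{eq:closed} follows. The second identity above also gives $1/z_*=\beta D/(D-2\gamma s)$, which is the form used in \cite[Theorem 4.2]{CG}. \qed

\end{document}
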